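\documentclass{article}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\frac{1}{#1}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\width}{\mathrm{width}}
\newcommand{\ip}[2]{\langle #1,\, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Near-Optimal $\eps$-Kernel Construction from Central Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arya, da Fonseca, and Mount proved that, for $n$ points in a constant dimension $d$, an $\eps$-kernel of size $O(1/\eps^{(d-1)/2})$ can be computed in $O(n \log\inv\eps + 1/\eps^{(d-1)/2+\alpha})$ time, for every constant $\alpha > 0$. Their proof rests on a hierarchy of Macbeath regions and on an earlier kernel algorithm. We give a short proof that needs only linear algebra. The algorithm assigns each point a central normal, buckets these normals in a uniform grid, and repeats this inside each bucket for a constant number of rounds. When the floor function is available, the same algorithm runs in $O(n + 1/\eps^{(d-1)/2+\alpha})$ time.
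\end{abstract}

\section{Introduction} \label{s:intro}

This paper gives an elementary proof of the near-optimal time bound for constructing $\eps$-kernels, due to Arya, da Fonseca, and Mount~\cite[Theorem~1.1]{AFM17}. Their algorithm splits the input into pieces that follow the local shape of the convex hull, and it obtains these pieces from the theory of Macbeath regions. We show that suitable pieces can be read off a uniform grid, provided that the grid is applied to well-chosen normals of the points. The proof is self-contained, and citations serve only to give credit.

The dimension $d \ge 2$ and the exponent $\alpha > 0$ are fixed, and hidden constants may depend on both. We take $0 < \eps \le 1/2$ and work in the real RAM model. Section~\ref{ss:result} states the result, and Section~\ref{ss:techniques} outlines the method and its relation to earlier work.

\subsection{Result} \label{ss:result}

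For a finite nonempty set $S \subset \RE^d$ and a vector $v$, let $\width_v(S) = \max_{p,q \in S} \ip{v}{p-q}$. For a unit vector $v$, this is the \emph{directional width} of $S$. A subset $Q \subseteq S$ is an \emph{$\eps$-kernel} if $\width_v(Q) \ge (1-\eps)\,\width_v(S)$ for every $v$.

Kernels were defined by Agarwal, Har-Peled, and Varadarajan~\cite{AHV04}. Building on Dudley~\cite{Dud74} and on Bronshteyn and Ivanov~\cite{BrI76}, they attained the worst-case optimal size $O(1/\eps^{(d-1)/2})$ in $O(n + 1/\eps^{3(d-1)/2})$ time. Later algorithms took time $O((n + 1/\eps^{d-2})\log\inv\eps)$~\cite{Cha06} and roughly $O(n + \sqrt{n}/\eps^{d/2})$~\cite{ArC14}. Using Chebyshev polynomials, Chan~\cite{Cha17} came within a factor of about $1/\eps^{3/2}$ of the ideal bound $O(n + 1/\eps^{(d-1)/2})$. Independently, Arya, da Fonseca, and Mount~\cite{AFM17} obtained the first of the two bounds below. The second is a by-product of our proof.

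\begin{theorem} \label{thm:kernel}
Fix $d \ge 2$ and $\alpha > 0$. There is a deterministic algorithm that takes $n$ points in $\RE^d$ and a parameter $\eps$, and returns an $\eps$-kernel of size $O(1/\eps^{(d-1)/2})$ in time $O(n \log\inv\eps + 1/\eps^{(d-1)/2+\alpha})$. With a constant-time floor function, the time is $O(n + 1/\eps^{(d-1)/2+\alpha})$.
\end{theorem}

The other results of~\cite{AFM17} go through a polytope membership data structure, and we do not treat them here.

\subsection{Techniques} \label{ss:techniques}

We keep the overall plan of~\cite{AFM17}. The input is split into $O(1/\delta^{(d-1)/2})$ groups so that, in every direction, an extreme point lies in a group whose width is at most a $\delta$ fraction of the total width. Each group is then rescaled by an affine map and treated recursively.

The difficulty lies in the splitting step. In~\cite{AFM17} the groups are shadows of ellipsoids that approximate Macbeath regions. Their number is bounded through an economical cap covering~\cite{AFM16,AFM17a}. Points are sent to their groups through a hierarchy of such ellipsoids, whose degree is bounded by a further packing argument~\cite{AFM17a}. The algorithm also converts between representations of polytopes, and it starts from the kernel construction of~\cite{Cha06}. Abdelkader and Mount~\cite{AbM} have since simplified the underlying search structure. They still use Macbeath ellipsoids, and they count them with the volume entropy theorem for Hilbert geometries.

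Our splitting step uses none of these tools. Enclose the points in a hypercube. The outward normals of the hull at a point $x$, drawn as rays from $x$, meet a facet of the hypercube in a convex region. We lay a grid of spacing $\Theta(\sqrt\delta)$ on the facet, and we group together the points whose regions have their \emph{centers} in the same grid cell. The number of groups is then at most the number of cells, which is $O(1/\delta^{(d-1)/2})$.

Two observations show that the groups are thin. First, if $x$ and $y$ share a group, then completing a square shows that $y$ is only $O(\delta)$ below $x$ along the central normal of $x$. Second, the depth of $y$ below $x$ is a nonnegative affine function on the region of $x$, and such a function is small everywhere if it is small at the center. Hence $y$ is $O(\delta)$ below $x$ along \emph{every} normal in the region.

After rounding the input, we can compute the groups by brute force, with an overhead polynomial in $1/\delta$ (Section~\ref{s:groups}). The degree of this polynomial does not matter, because $\delta$ will be a tiny power of $\eps$. After a constant number of rounds, one arbitrary point from each group gives the kernel (Section~\ref{s:kernel}).

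The individual ingredients are classical. Sampling an enclosing surface at square-root spacing is the idea of~\cite{Dud74,BrI76}. Inequality~\eqref{eq:key} is an approximate form of the monotonicity of normals, which underlies that idea and also Minty's parametrization of monotone operators~\cite{Min62}. Rounding to a grid goes back at least to~\cite{BFP82}. Centers play a related role in the proof that a cap lies in an expanded Macbeath region about the centroid of its base~\cite{ELR70}. Our contribution is the rule of grouping by central normals and its analysis, which we have not seen elsewhere.

\section{Geometric Preliminaries} \label{s:prelim}

Let $B$ be the Euclidean unit ball about the origin, in the dimension given by the context. We begin with the standard fattening transformation~\cite{BaH01,AHV04}, in a form that allows point sets of lower dimension.

\begin{lemma} \label{lem:fat}
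There is a constant $0 < \gamma \le 1$, depending only on $d$, with the following property. For any finite set $W \subset \RE^d$ whose affine hull has dimension $k \ge 1$, we can compute in $O(|W|)$ time an affine bijection $T \colon \aff(W) \to \RE^k$ such that $\gamma B \subseteq \conv(T(W)) \subseteq B$.
\end{lemma}

\begin{proof}
Pick any $w_0 \in W$. For $i = 1, 2, \ldots$, let $w_i$ be a point of $W$ farthest from the flat $\aff(w_0, \ldots, w_{i-1})$, and let $e_i$ be the component of $w_i - w_0$ orthogonal to this flat. Stop when the flat contains $W$, which happens after $k$ rounds. Give each point $w$ the coordinates $\ip{w - w_0}{e_i} / \|e_i\|^2$, for $1 \le i \le k$. By the choice of the $w_i$, this places $W$ in $[-1,1]^k$.

The $i$th coordinate of $w_i$ is $1$ and its later coordinates are $0$, so the simplex $w_0 \ldots w_k$ has volume $1/k!$. Its facets have $(k-1)$-volume $O(1)$, and so its heights are $\Omega(1)$. Its centroid is therefore at distance $\Omega(1)$ from every facet. Move this centroid to the origin and scale by $1/(2k)$.
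\end{proof}

Let $P \subset \RE^d$ be a nonempty convex polytope of any dimension. We define its \emph{center} to be $T^{-1}(0) \in P$, where $T$ is the map computed by Lemma~\ref{lem:fat} for the vertices of $P$. A single point is its own center. We need just one property of centers. (For the centroid, with the constant $d+1$, it is the Minkowski--Radon inequality.)

\begin{lemma} \label{lem:center}
Let $P$ have center $o$, and let $f$ be an affine function that is nonnegative on $P$. Then $f(z) \le (2/\gamma) f(o)$ for all $z \in P$.
\end{lemma}

\begin{proof}
This is trivial if $P$ is a point. Otherwise, use the coordinates given by $T$ and write $f(z) = f(o) + \ip{u}{z}$. Since $f \ge 0$ on $\gamma B$, we have $\|u\| \le f(o)/\gamma$. Since $P \subseteq B$, we have $f(z) \le f(o) + \|u\| \le (2/\gamma) f(o)$.
\end{proof}

\section{Grouping by Central Normals} \label{s:groups}

Let $S$ be a set of $n$ points in $\RE^d$, and let $0 < \delta \le 1/2$. A \emph{$\delta$-grouping} of $S$ is a family of nonempty subsets of $S$, called \emph{groups}, such that for every vector $v$ some group $G$ satisfies
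\begin{equation} \label{eq:grouping}
	\max_{p \in G} \ip{v}{p} ~=~ \max_{p \in S} \ip{v}{p}
	\qquad\text{and}\qquad
	\width_v(G) ~\le~ \delta \cdot \width_v(S).
\end{equation}
Groups may overlap, and they need not cover $S$. The definition is unchanged if $\ip{v}{\cdot}$ is allowed to range over all affine functions on $\aff(S)$. It is therefore invariant under affine bijections of $\aff(S)$.

If $n = 1$, we take $S$ as the only group. Otherwise, we set $\eta = \gamma^2 \delta / 4$ and proceed as follows.

\begin{enumerate}
\item \emph{Fatten.} Apply Lemma~\ref{lem:fat}, so that $S \subset \RE^k$ for some $1 \le k \le d$, and $\gamma B \subseteq \conv(S) \subseteq B$. Let $H = [-2,2]^k$.

\item \emph{Round.} Partition $[-1,1]^k$ by a uniform grid into $O(1/\delta^d)$ boxes of diameter at most $\eta/(3d)$. In each box that meets $S$, choose one point of $S$ as the \emph{representative}. Let $X \subseteq S$ be the set of representatives, and let $\bar p$ be the representative of the box containing $p$.

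\item \emph{Find central normals.} For each facet $F$ of $H$ and each $x \in X$, define the polytope
\[
	N_F(x) ~=~ \{\, z \in F \,:\, \ip{z-x}{y-x} \le \eta \ \text{ for all } y \in X \,\}.
\]
It consists of the points $z \in F$ for which $z - x$ is an approximate outward normal at $x$. If it is nonempty, compute its center $z_F(x)$.

\item \emph{Group.} Partition each facet $F$ by a uniform grid into $O(1/\delta^{(k-1)/2})$ cells of diameter at most $2\sqrt\eta$. For each cell $C$ of $F$, collect the points $p \in S$ such that $N_F(\bar p) \ne \emptyset$ and $z_F(\bar p) \in C$. The nonempty sets so obtained are the groups.
\end{enumerate}

The key fact is that a single comparison between centers controls all the normals in a region.

\begin{lemma} \label{lem:key}
Let $x, y \in X$, and suppose that $N_F(x)$ and $N_F(y)$ are nonempty and have their centers in the same cell of $F$. Then $\ip{z-x}{x-y} \le 6\eta/\gamma$ for all $z \in N_F(x)$.
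\end{lemma}

\begin{proof}
Let $a = z_F(x)$ and $b = z_F(y)$. By definition, the affine functions
\[
	f(z) ~=~ \eta + \ip{z-x}{x-y}
	\qquad\text{and}\qquad
	g(z) ~=~ \eta + \ip{z-y}{y-x}
\]
are nonnegative on $N_F(x)$ and $N_F(y)$, respectively. Completing the square, and using $\|a - b\| \le 2\sqrt\eta$, we get
\begin{equation} \label{eq:key}
	f(a) + g(b)
	~=~ 2\eta + \ip{a-b}{x-y} - \|x-y\|^2
	~\le~ 2\eta + \frac{\|a-b\|^2}{4}
	~\le~ 3\eta.
\end{equation}
As $g(b) \ge 0$, it follows that $f(a) \le 3\eta$. By Lemma~\ref{lem:center}, $f(z) \le 6\eta/\gamma$ for all $z \in N_F(x)$.
\end{proof}

\begin{lemma} \label{lem:thin}
Steps 1--4 produce a $\delta$-grouping of $S$.
\end{lemma}

\begin{proof}
We work in the coordinates of Step~1. It suffices to consider $v \ne 0$, since any group then serves for $v = 0$. Let $p \in S$ maximize $\ip{v}{p}$, and let $x = \bar p$. Condition~\eqref{eq:grouping} is unaffected by positive scaling of $v$, so we may assume that $z = x + v$ lies on a facet $F$ of $H$. Since $x \in B$, we have $1 \le \|v\| \le 2\sqrt{k} + 1 \le 3d$. In particular, replacing a point by its representative changes its inner product with $v$ by at most $\eta$.

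Every $y \in X$ satisfies $\ip{v}{y-x} \le \ip{v}{p-x} \le \eta$, and hence $z \in N_F(x)$. This region is therefore nonempty, and $p$ belongs to the group $G$ of some cell of $F$. This gives the first half of~\eqref{eq:grouping}.

For the second half, take any $q \in G$. Applying Lemma~\ref{lem:key} with $y = \bar q$ gives
\[
	\ip{v}{p-q}
	~=~ \ip{v}{p-x} + \ip{v}{x - \bar q} + \ip{v}{\bar q - q}
	~\le~ \eta + \frac{6\eta}{\gamma} + \eta
	~\le~ \frac{8\eta}{\gamma}
	~=~ 2\gamma\delta.
\]
Since $p$ is extreme, $\width_v(G) \le 2\gamma\delta$. Finally, $\width_v(S) \ge 2\gamma$, because $\gamma B \subseteq \conv(S)$ and $\|v\| \ge 1$.
\end{proof}

It remains to account for the size and cost of the construction.

\begin{lemma} \label{lem:grouping}
There is a constant $c \ge 1$, depending only on $d$, such that the $\delta$-grouping constructed above has the following properties.
\begin{enumerate}
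\item[$(a)$] There are at most $c/\delta^{(d-1)/2}$ groups.
\item[$(b)$] Each point lies in at most $2d$ groups.
\item[$(c)$] The construction takes $O(n \log\inv\delta + 1/\delta^{d(d+1)})$ time, or $O(n + 1/\delta^{d(d+1)})$ time with the floor function.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypercube $H$ has $2k \le 2d$ facets. Each cell yields at most one group, and each point joins at most one group per facet. This proves (a) and (b).

Step~1 takes $O(n)$ time. Step~2 sets up an array of $O(1/\delta^d)$ boxes and locates each point, either in $O(\log\inv\delta)$ time by binary search on its coordinates, or in $O(1)$ time with the floor function.

In Step~3, each region $N_F(x)$ is a bounded subset of the $(k-1)$-flat $\aff(F)$, defined by $m = O(1/\delta^d)$ linear inequalities. To list its vertices, solve every $k-1$ of these as equations in $\aff(F)$, and keep the solutions that are unique and feasible. The region is empty exactly when the list is. Otherwise Lemma~\ref{lem:fat} gives its center. This takes $O(m^d)$ time for each of the $O(1/\delta^d)$ regions, for a total of $O(1/\delta^{d(d+1)})$.

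In Step~4, locating the centers by binary search fits within the same bound. Each point then joins the groups of its representative in $O(1)$ time.
\end{proof}

\section{Kernel Construction} \label{s:kernel}

We obtain the kernel by iterating the grouping. Let $t = \lceil d(d+1)/\alpha \rceil$, which is a constant, and let $\delta$ be the largest power of $1/2$ such that $\delta^t \le \eps/2$. Then $1/\delta^t < 2^{t+1}/\eps = O(1/\eps)$.

\begin{enumerate}
\item Start with the list of sets $\mathcal{G}_0 = \{S\}$.
\item For $i = 1, \ldots, t$, compute a $\delta$-grouping of each set in $\mathcal{G}_{i-1}$ as in Section~\ref{s:groups}. Let $\mathcal{G}_i$ be the list of all the resulting groups, regarded as subsets of the original input.
\item Return a set $Q$ formed by taking one arbitrary point from each set in $\mathcal{G}_t$.
\end{enumerate}

\begin{lemma} \label{lem:correct}
The set $Q$ is an $\eps$-kernel of $S$.
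\end{lemma}

\begin{proof}
Fix $v$. Applying~\eqref{eq:grouping} $t$ times, we find a set $G \in \mathcal{G}_t$ that contains a maximizer of $\ip{v}{\cdot}$ over $S$ and satisfies $\width_v(G) \le \delta^t\, \width_v(S) \le (\eps/2)\, \width_v(S)$. The point chosen from $G$ thus falls short of the maximum by at most $(\eps/2)\, \width_v(S)$. The same holds for $-v$, and so $\width_v(Q) \ge (1-\eps)\, \width_v(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Correctness is Lemma~\ref{lem:correct}. By Lemma~\ref{lem:grouping}(a), for $0 \le i \le t$ the number of sets in $\mathcal{G}_i$ is at most
\[
	\left( \frac{c}{\delta^{(d-1)/2}} \right)^{t}
	~=~ c^t \left( \inv{\delta^t} \right)^{(d-1)/2}
	~=~ O\!\left( \inv{\eps^{(d-1)/2}} \right).
\]
Taking $i = t$ bounds $|Q|$. By Lemma~\ref{lem:grouping}(b), the sizes of the sets in $\mathcal{G}_i$ sum to at most $(2d)^t n = O(n)$. The choice of $t$ gives $1/\delta^{d(d+1)} \le (1/\delta^t)^\alpha = O(1/\eps^\alpha)$. Hence, by Lemma~\ref{lem:grouping}(c), each of the $t$ rounds takes time
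\[
	O\!\left( n \log\inv\eps + \inv{\eps^{(d-1)/2}} \cdot \inv{\eps^\alpha} \right),
\]
and with the floor function the first term is $O(n)$. Since $t$ is a constant, the theorem follows.
\end{proof}

\noindent\emph{Remark:} Using one value of $\delta$ throughout makes the hidden constants exponential in $1/\alpha$. The recursion in~\cite{AFM17} has depth only $O(\log\inv\alpha)$, and we can match this by varying $\delta$. Let $\theta = (d-1)/(2d(d+1))$ and $R_i = (2/\eps)^{(1-\theta)^i}$. For small $\eps$, split the sets of $\mathcal{G}_i$ with $\delta = R_i^{-\theta} = R_{i+1}/R_i$. There are at most $c^i (2/(\eps R_i))^{(d-1)/2}$ such sets, and each has overhead $O(R_i^{(d-1)/2})$. After $O(\log\inv\alpha)$ rounds we have $R_i^{d(d+1)} \le (2/\eps)^\alpha$, and a last round with $\delta = 1/R_i$ completes the construction.

\end{document}
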